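\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\Mass}{\mathfrak M}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step \# #1: #2.}}
\allowdisplaybreaks

\title[Stationary Shear Flows and the Sharp Mass Threshold]{Stationary Shear Flows and the Sharp Mass Threshold in Parabolic-parabolic Patlak-Keller-Segel Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

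\begin{document}
\begin{abstract}
We determine the mass threshold for the suppression of blow-up by shear flows in the parabolic-parabolic Patlak-Keller-Segel system on $\T^3$. Let the shear profile be bounded, stationary, and not constant on any interval. If the total mass is at most $16\pi^2$ and the amplitude is large, the solution is global and converges to the homogeneous state. The endpoint is included, and the data need not be small. For every larger mass there are data that blow up in finite time, whatever the shear flow. The previous large-data result required mass below $16\pi^2$ and a specially designed time-dependent flow.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}{\small\tableofcontents}

\section{Introduction}
We study the parabolic-parabolic Patlak-Keller-Segel (PKS) system in a shear flow of amplitude $A>0$:
\begin{equation}\label{PKS}
\left\{\begin{aligned}
&\pa_tn+Au(y)\pa_xn+\na\cdot(n\na c)=\Delta n,\\
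&\pa_tc+Au(y)\pa_xc=\Delta c+n-\overline n,\\
&(n,c)|_{t=0}=(n_\ini,c_\ini),\qquad (x,Y)=(x,y,z)\in\T^3=(\R/2\pi\mathbb Z)^3.
\end{aligned}\right.
\end{equation}
Here $n\ge0$ is the cell density, $c$ is the chemical concentration, and a bar denotes the spatial average. We always assume $\overline{c_\ini}=0$. This condition and the mass $\Mass=\int n$ are conserved.

Without flow, two-dimensional solutions of mass below $8\pi$ are global \cite{CC}, and radial solutions of larger mass can blow up \cite{Mi}. In three dimensions, blow-up can occur at any mass \cite{Wi}. For the parabolic-elliptic model, blow-up is suppressed by mixing flows \cite{KX} and, under a mass constraint in three dimensions, by shear flows \cite{BH,CWW}.

The system \eqref{PKS} is harder because the shear amplifies $\na c$ before it dissipates it. The works \cite{He18,ZZZ,DSW} on stationary flows therefore assume that the initial chemical gradient is small in a suitable sense. S.~He treated large data on $\T^3$ by designing time-dependent flows \cite{HeI,HeII}. The main theorem of \cite{HeII}, which is our starting point, states that for sufficiently regular data with $\Mass<16\pi^2$ there is a time-dependent profile $u_A(t,y)$, depending on $A$, which gives global regularity for large $A$. Recently Chen, Cui, Wang and Zhang \cite{CCWZ} handled large data near the stationary Couette flow on $\T\times\R$, with Navier-Stokes coupling. In that setting the $x$-average is one-dimensional and no mass threshold appears.

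We say that a real function $u\in L^\infty(\T)$ has a \emph{plateau} if it is almost everywhere constant on some interval. Our first main theorem is as follows.

\begin{theorem}\label{thm:main}
Let $u\in L^\infty(\T)$ have no plateau, and let $R>0$. There is $A_0=A_0(u,R)$ with the following property. If $A\ge A_0$,
\begin{equation}\label{data}
n_\ini\ge0,\qquad \|n_\ini\|_{L^\infty}+\|c_\ini\|_{H^3}\le R,
\end{equation}
and $\Mass\le16\pi^2$, then the solution of \eqref{PKS} is global, $n$ and $\na c$ are bounded on $[0,\infty)\times\T^3$, and $\|n(t)-\overline n\|_{L^2}+\|c(t)\|_{L^\infty}$ tends to zero exponentially.
\end{theorem}

This covers the Kolmogorov flow $u=\sin y$, every nonconstant analytic profile, and profiles with infinitely degenerate critical points. If $u$ is smooth, the solution is smooth for $t>0$. The mass bound cannot be improved.

\begin{theorem}\label{thm:sharp}
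For every $\Mass>16\pi^2$ there are smooth data with $n_\ini>0$ and mass $\Mass$ whose solution blows up in finite time for every $A$ and every bounded profile $u$, stationary or time-dependent.
\end{theorem}

A strong shear removes the dependence on $x$, and what remains is the system
\begin{equation}\label{2D}
\pa_t\rho+\na\cdot(\rho\na\phi)=\Delta\rho,\qquad \pa_t\phi=\Delta\phi+\rho-\overline\rho,\qquad \overline\phi=0,\qquad Y\in\T^2,
\end{equation}
with mass $M=\int\rho=\Mass/2\pi$. Both theorems rely on the following dichotomy.

\begin{theorem}\label{thm:2D}
Consider \eqref{2D} with smooth data and $\rho(0)\ge0$.

\noindent a) If $M\le8\pi$, the solution is global and converges uniformly to $(\overline\rho,0)$.

\noindent b) For every $M>8\pi$ there are data with $\rho(0)>0$ and mass $M$ that blow up in finite time.
\end{theorem}

Boundedness for $M<8\pi$ is known \cite{NSY,CC,HeII}. At $M=8\pi$, global existence on the plane was proved by Hosono \cite{Ho}. We need boundedness as well. For the parabolic-elliptic model at critical mass, boundedness fails on the plane \cite{BCM} and on the disk \cite{CS}. The finite-time blow-up results for the fully parabolic model that we know of concern radial solutions \cite{Wi,Mi,MLL}, which the torus does not admit. To our knowledge, the case $M=8\pi$ of a) and part b) are new.

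\begin{rmk}
The threshold $A_0$ comes from a compactness argument and is not explicit. The absence of plateaus is exactly the condition for the resolvent estimate of Lemma \ref{lem:res}. We do not prove that a plateau allows blow-up at small mass.
\end{rmk}

\section{Battle Plan}
Write $D_t=\pa_t+Au\pa_x$ and $\LL=D_t-\Delta$, and let $S(t)$ be the solution operator of $\LL f=0$. It is a contraction on every $L^q$. Nash's argument does not see the incompressible drift, so with an absolute constant $C$,
\begin{equation}\label{nash}
\|S(t)f\|_\infty\le Ct^{-\frac3{2q}}\|f\|_q,\qquad 0<t\le1,\quad 1\le q\le\infty.
\end{equation}

We use the standard local theory. For bounded $u$, $0\le n_\ini\in L^\infty$ and $c_\ini\in W^{1,\infty}$, there is a unique solution on a maximal interval $[0,T_{\max})$ with $n\ge0$ and $\na c$ locally bounded. For all $q<\infty$ it is continuous in $L^q$ and lies in $W^{2,1}_{q,\mathrm{loc}}$ for $t>0$, which justifies the computations below. Moreover,
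\begin{equation}\label{crit}
\sup_{t<T_{\max}}\|n(t)\|_2<\infty\quad\Longrightarrow\quad T_{\max}=\infty\ \text{ and }\ \sup_{t\ge0}\big(\|n\|_\infty+\|\na c\|_\infty\big)<\infty.
\end{equation}
Indeed, the energy estimate and \eqref{nash} bound $c$ in $L^\infty$. Duhamel's formula for the heat equation, with the drift as a lower-order term, then bounds in turn $\|\na c\|_5$, $\|n\|_\infty$ and $\|\na c\|_\infty$. These last bounds may depend on $A$. The same statements apply to \eqref{2D}, whose solutions are the $x$-independent solutions of \eqref{PKS}.

Theorem \ref{thm:main} follows from Theorem \ref{thm:2D} and three propositions. The first gives a time of existence that is independent of the flow.

\begin{pro}\label{pro:layer}
For every $R$ there are $\tau\in(0,1)$ and $C$, depending only on $R$, such that for all $u\in L^\infty(\T)$, all $A$, and all data satisfying \eqref{data}, we have $T_{\max}>\tau$ and
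\begin{equation}\label{layer}
\sup_{\tau/2\le t\le\tau}\big(\|n\|_{12}+\|c\|_\infty\big)+\int_{\tau/2}^\tau\!\int\Big(|\na n|^2+(1+n^2)|\na c|^2\Big)\le C.
\end{equation}
\end{pro}

\begin{pro}\label{pro:avg}
Let $u$ have no plateau, let $A_j\to\infty$, and let $(n_j,c_j)$ be solutions with amplitude $A_j$ and data satisfying \eqref{data}. Then there are $t_1\in(\tau/2,\tau)$ and smooth functions $\rho_1(Y)\ge0$, $\phi_1(Y)$ such that, along a subsequence,
$\|n_j(t_1)-\rho_1\|_2+\|c_j(t_1)-\phi_1\|_\infty\to0$.
\end{pro}

\begin{pro}\label{pro:stab}
The following statements hold uniformly in $u$ and $A$.

\noindent a) Let $(\rho,\phi)$ be a smooth solution of \eqref{2D} on $[0,T]$, and let $\ep>0$. There is $\delta>0$ such that $\|n_\ini-\rho(0)\|_2+\|c_\ini-\phi(0)\|_\infty\le\delta$ implies $T_{\max}>T$ and $\|n(T)-\rho(T)\|_2+\|c(T)-\phi(T)\|_\infty\le\ep$.

\noindent b) There is an absolute $\delta_*>0$ such that if $\overline n\le2/\pi$ and $\|n_\ini-\overline n\|_2+\|c_\ini\|_\infty\le\delta_*$, then the solution is global and $\|n(t)-\overline n\|_2+\|c(t)\|_\infty$ decays exponentially.
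\end{pro}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose the conclusion fails for solutions $(n_j,c_j)$ with $A_j\to\infty$ and admissible data. Take $t_1,\rho_1,\phi_1$ from Proposition \ref{pro:avg}. Then $\int_{\T^2}\rho_1\le8\pi$. By Theorem \ref{thm:2D}a), the solution of \eqref{2D} with data $(\rho_1,\phi_1)$ is global, and at some time $T$ it lies within $\delta_*/2$ of $(\overline{\rho_1},0)$ in $L^2(\T^3)\times L^\infty$. By Proposition \ref{pro:stab}a), for large $j$ the solution $(n_j,c_j)$ exists up to time $t_1+T$, and at that time $\|n_j-\overline{n_j}\|_2+\|c_j\|_\infty\le\delta_*$. Since $\overline{n_j}\le16\pi^2/(2\pi)^3=2/\pi$, Proposition \ref{pro:stab}b) and \eqref{crit} give the conclusion for $(n_j,c_j)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take the solution of Theorem \ref{thm:2D}b) with $M=\Mass/2\pi$. It does not depend on $x$, so it is the solution of \eqref{PKS} for every shear flow.
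\end{proof}

\subsection{Sketch of the Estimates}\ \par
\noindent\textbf{A. The $x$-average Estimates.} Section \ref{sec:2D} proves Theorem \ref{thm:2D}. At $M=8\pi$, concentration forces $P=\int\sqrt\rho$ to tend to zero. We show that $P^2$ cannot decay faster than $e^{-4t/\pi}$, up to a subexponential factor, while concentration would force it to decay like $e^{-3t/2}$. The link between $\int\sqrt\rho$ and the sharp Gagliardo-Nirenberg inequality comes from Blanchet, Carlen and Carrillo \cite{BCC}, and our stability lemma adapts an argument of Carlen and Figalli \cite{CF}. For blow-up we follow Winkler's strategy \cite{Wi} of bounding the energy by its dissipation; see \cite{MLL} for logarithmic bounds in radial problems. Invariance under a quarter turn replaces radial symmetry.

\noindent\textbf{B. The Initial Layer Estimates.} Section \ref{sec:layer} proves Proposition \ref{pro:layer}. As in \cite{CCWZ}, we split $c$ into a passive scalar $g$ and a forced part $h$. The part $h$ is small in $L^\infty$. We control its gradient by a weight depending on $h$, a device used for other chemotaxis models in \cite{Tao}. For $g$ we do not seek a bound on $\int\|\na g\|_\infty^2dt$. We use a Morrey-type estimate that holds for all stationary profiles. It implies that cells move only a distance $O(\sqrt t)$ across the streamlines, which keeps the density subcritical.

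\noindent\textbf{C. Enhanced Dissipation.} Section \ref{sec:ED} proves Propositions \ref{pro:avg} and \ref{pro:stab}. A qualitative resolvent estimate, in the spirit of \cite{CKRZ,Wei}, suffices.

\subsection{Notation}
We write $\langle f\rangle$ for the average of $f$ in $x$, $f_{\neq}=f-\langle f\rangle$, and $\|\cdot\|_q$ for the spatial $L^q$ norm. Constants $C$ may change from line to line. Discs are denoted by $B_r(a)$, with $B_r=B_r(0)$, and $Q_r(t,y)=(t-r^2,t]\times(y-r,y+r)$. The mean-zero Green function of $-\Delta$ on $\T^2$ is $G$. On $[-\pi,\pi]^2$ we have $G(Y)=-\frac1{2\pi}\log|Y|+G_0(Y)$, with $G_0$ smooth and even.

\section{The $x$-average Estimates}\label{sec:2D}
The case $M=0$ is trivial, so after a shift in time we assume $\rho>0$. Set
\[
W=\phi-G*\rho,\qquad v=\na\phi-\na\log\rho,\qquad J[\rho]=\int\rho\log\rho-\frac12\int\rho\,G*\rho .
\]
Then $\Delta W=\pa_t\phi$, so $\|\na W\|_2\le\|\na^2W\|_2=\|\pa_t\phi\|_2$. The free energy $F$ satisfies
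\begin{equation}\label{energy}
F:=\int\Big(\rho\log\rho-\rho\phi+\frac12|\na\phi|^2\Big)=J[\rho]+\frac12\|\na W\|_2^2,\qquad -F'=\DD:=\int\rho|v|^2+\|\pa_t\phi\|_2^2 .
\end{equation}
We use the logarithmic Hardy-Littlewood-Sobolev inequality on $\T^2$ \cite{SW}, in the form of \cite{HeII}: for $f\ge0$ of mass $m\le8\pi$,
\begin{equation}\label{HLS}
\frac12\int f\,G*f\le\frac m{8\pi}\int f\log f+C,\qquad\text{and hence}\quad J[f]\ge-C .
\end{equation}
The constant is uniform in $m$ by homogeneity. Thus for $M\le8\pi$, $F$ is bounded below and $\int_0^{T_{\max}}\DD\,dt<\infty$. We also use the sharp inequality \cite{DD}
\begin{equation}\label{GN}
\pi\int_{\R^2}g^6\le\int_{\R^2}g^4\int_{\R^2}|\na g|^2 .
\end{equation}

\subsection{Mass at most $8\pi$}
Define
\[
P=\int\sqrt\rho,\qquad \Gamma=8\int|\na\rho^{1/4}|^2-\int\rho^{3/2}.
\]

\begin{lem}\label{lem:bdd}
If $M<8\pi$, or if $M=8\pi$ and $\inf_{t<T_{\max}}P>0$, then the solution is global and bounded.
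\end{lem}
\begin{proof}
We first bound $\int\rho\log\rho$. For $M<8\pi$ this follows from \eqref{energy} and \eqref{HLS}. Suppose $M=8\pi$ and $P\ge\eta$. For large $K$ we have $\int_{\{\rho>K\}}\sqrt\rho\le M/\sqrt K\le\eta/2$, so $\int_{\{\rho\le K\}}\rho\ge\eta^2/16\pi^2$. The part of $\rho$ below $K$ changes $J$ by a bounded amount, and the part above $K$ has mass uniformly below $8\pi$. Applying \eqref{HLS} to the latter bounds the entropy.

Next,
\[
\frac{d}{dt}\|\rho\|_2^2+2\|\na\rho\|_2^2=\int\rho^2(\rho-\overline\rho-\pa_t\phi).
\]
The entropy bound, together with $\|f\|_3^3\le C\|f\|_1\|f\|_{H^1}^2$ applied to $f=(\rho-K)_+$, gives $\|\rho\|_3^3+\|\rho\|_2^2\le\delta\|\na\rho\|_2^2+C_\delta$ for every $\delta>0$. Also $\|\rho\|_4^2\le C\|\rho\|_2\|\rho\|_{H^1}$. So $X=\|\rho\|_2^2$ satisfies $X'+X\le C\DD X+C$. Hence $X$ is bounded, and \eqref{crit} applies.
\end{proof}

\begin{lem}\label{lem:low}
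If $M\le8\pi$, then $P(t)\ge C^{-1}\exp(-\overline\rho\,t-C\sqrt t)$, where $C$ depends on the data.
\end{lem}
\begin{proof}
The function $\omega=\rho e^{-\phi}$ solves $\pa_t\omega=\Delta\omega+\na\phi\cdot\na\omega-\omega\pa_t\phi$. Put $k=\omega^{1/4}$. Using $\Delta\phi=\pa_t\phi-\rho+\overline\rho$ and $\|k\|_4^2\le C\|k\|_2\|k\|_{H^1}$, we get
\[
\frac d{dt}\int k^2=4\|\na k\|_2^2+\int\Big(\rho-\overline\rho-\frac32\pa_t\phi\Big)k^2\ge-\big(\overline\rho+C\sqrt\DD+C\DD\big)\int k^2 .
\]
Since $\DD$ is integrable, $\int k^2$ obeys the stated bound. The heat kernel of $\T^2$ at time $s$ is at least $(4\pi^2)^{-1}-Ce^{-s}$, so Duhamel's formula gives $\phi\ge-C$. Hence $\int k^2\le CP$.
\end{proof}

These two lemmas already give global existence for $M=8\pi$. To exclude concentration in infinite time, we compare $\rho$ with the bubbles
\[
U_{\lambda,a}(Y)=\frac{8\lambda^2}{(\lambda^2+|Y-a|^2)^2},\qquad\int_{\R^2}U_{\lambda,a}=8\pi .
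\]

\begin{lem}\label{lem:conc}
There is a constant $J_*$ with the following property. Let $\rho_j>0$ be smooth with mass $8\pi$, and suppose $P[\rho_j]\le\delta_j$ and $\Gamma[\rho_j]\le\delta_j$, where $\delta_j\to0$. Then
\[
\Gamma[\rho_j]\ge-o(\delta_j),\qquad J_*-o(1)\le J[\rho_j]\le J_*+o(\delta_j^2).
\]
\end{lem}
\begin{proof}
We may pass to subsequences. We drop the index $j$ and write $f=\rho^{1/4}$.

\step{1}{Concentration at one point} Suppose that for some fixed $r$, all discs of radius $r$ carry mass at most $\gamma<8\pi$. Take $\chi\in C_c^\infty(B_r)$ with $0\le\chi\le1$ and $\int\chi^2/\int\chi^6$ close to $1$. Apply \eqref{GN} to $\chi(\cdot-Y_0)f$ and integrate in $Y_0$. This gives $\int f^6\le\gamma'\int|\na f|^2+CP$ with $\gamma'<8$. Since $\int f^6\ge(8\pi)^2/P\to\infty$, we get $\Gamma\to\infty$, a contradiction. So, after a translation, $\rho$ converges weakly to $8\pi$ times the Dirac mass at $0$.

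\step{2}{Localization} Fix a smooth $\vartheta:\T^2\to[0,\pi/2]$ equal to $0$ on $B_{1/2}$ and to $\pi/2$ outside $B_1$. Put $\chi=\cos\vartheta$ and $\wt\chi=\sin\vartheta$. Since $\vartheta$ is smooth and nonnegative, $|\na\vartheta|^2\le C\vartheta$. Therefore $|\Delta\chi|+|\na\wt\chi|^2\le C\wt\chi$. Regard $g=\chi f$ as a function on $\R^2$, and set
\[
\mu=8\pi-\int g^4,\qquad\mu'=\int_{\T^2\setminus B_{1/2}}\rho,\qquad \frac1\ep=\int g^6,\qquad \int g^4\int|\na g|^2=\frac{\pi(1+\dd)}\ep .
\]
Then $\int\wt\chi^2\rho\le\mu\le\mu'\to0$ and $\dd\ge0$. By Cauchy-Schwarz, $\ep\le\delta$ and $\int\wt\chi f^2\le C\sqrt\mu$. The embedding $W^{1,1}\subset L^2$ applied to $\wt\chi f^3$ gives
\begin{equation}\label{outer}
\int\wt\chi^2f^6\le C\mu'\Big(\int\wt\chi^2|\na f|^2+\sqrt\mu\Big).
\end{equation}
We have $\int|\na g|^2=\int\chi^2|\na f|^2-\int f^2\chi\Delta\chi$ and $f^6\le g^6+3\wt\chi^2f^6$. Hence
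\[
\Gamma\ge8\int|\na g|^2-\int g^6+7\int\wt\chi^2|\na f|^2-C\sqrt\mu\ge\frac1\ep\Big(\dd+\frac\mu{8\pi}\Big)+7\int\wt\chi^2|\na f|^2-C\sqrt\mu .
\]
Since $C\sqrt\mu\le\mu/(16\pi\ep)+C'\ep$, we conclude that
\begin{equation}\label{deficit}
\Gamma\ge-C\ep,\qquad \dd+\mu\le C\ep\delta,\qquad\int\wt\chi^2|\na f|^2\le C\delta .
\end{equation}

\step{3}{The nearest bubble} Lemma \ref{lem:GN} gives $U=U_{\lambda,a}$ with $\lambda$ comparable to $\ep$ and
\[
\|g^2-\sqrt U\|_2^2\le C\ep\delta,\qquad\int_{\{g^4>2U\}}g^6\le C\ep\delta^2 .
\]
Necessarily $a\to0$. Let $\wt U$ be the restriction of $U$ to $\Omega=a+(-\pi,\pi)^2$, multiplied by the factor $1+O(\ep^2)$ that restores the mass $8\pi$. We regard $\wt U$ as a function on $\T^2$. Then $\wt U\ge C^{-1}\ep^2$ and, since $\|f^2-g^2\|_2^2\le\mu$,
\begin{equation}\label{hell}
\|\sqrt\rho-\wt U^{1/2}\|_2^2\le C\ep\delta .
\end{equation}
Put $L=\log(1/\ep)$. From $\delta\ge P\ge\int\wt U^{1/2}-C\delta\ge C^{-1}\ep L-C\delta$ we obtain $\ep L\le C\delta$. Thus $\ep=o(\delta)$, and \eqref{deficit} gives the first assertion.

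By \eqref{hell}, $\mu'\le C\ep\delta$, so \eqref{outer} gives $\int\wt\chi^2f^6\le C\ep\delta^2$. On $\Sigma=\{\rho>16\wt U\}$, either $\wt\chi^2\ge1/2$, or $g^4\ge\rho/4>2U$. Together with \eqref{hell}, this yields
\begin{equation}\label{sigma}
\int_\Sigma\rho\le C\ep\delta,\qquad\int_\Sigma\rho^{3/2}\le C\ep\delta^2 .
\end{equation}

\step{4}{The energy} Translate so that $a=0$. On $\Omega$ consider
\[
8\pi G-2\log(1+\lambda^2/|Y|^2)=8\pi G_0-2\log(\lambda^2+|Y|^2).
\]
This function is continuous on $\T^2$ and has mean $O(\ep^2L)$. Its negative Laplacian is $U-2/\pi$ plus a measure on $\pa\Omega$ of density $O(\ep^2)$. It therefore equals $G*\wt U+O(\ep^2L)$, and
\[
\log\wt U-G*\wt U=\log(8\lambda^2)-8\pi G_0(0)+\mathcal R,\qquad|\mathcal R|\le C(|Y|^2+\ep^2L).
\]
Since $\int\wt U|Y|^2\le C\ep^2L$, it follows that
\[
J[\wt U]=J_*+O(\ep^2L),\qquad J_*:=\frac12\int_{\R^2}U_{1,0}\log(8U_{1,0})-32\pi^2G_0(0).
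\]
Now expand:
\[
J[\rho]-J[\wt U]=\int\Big(\rho\log\frac\rho{\wt U}-\rho+\wt U\Big)+\int(\rho-\wt U)\mathcal R-\frac12\int(\rho-\wt U)\,G*(\rho-\wt U)=:T_1+T_2-T_3 .
\]
Both $T_1$ and $T_3$ are nonnegative. By \eqref{hell} and $\int\wt U\mathcal R^2\le C\ep^2$, we have $|T_2|\le C\ep\delta$. Since $\int(\rho^{3/2}+\wt U^{3/2})\le C/\ep$, splitting the convolution at distance $\ep^2$ gives $\|G*(\rho-\wt U)\|_\infty\le CL$. Hence $T_3\le C\sqrt{\ep\delta}\,L\to0$, and the lower bound for $J$ follows.

Off $\Sigma$, the integrand of $T_1$ is at most $C(\sqrt\rho-\wt U^{1/2})^2$. On $\Sigma$ it is at most
\[
\rho\log\frac\rho{\wt U}\le2\rho\log\frac\delta\ep+\frac{2\ep}\delta\,\frac{\rho^{3/2}}{\wt U^{1/2}}\le2\rho\log\frac\delta\ep+\frac C\delta\rho^{3/2}.
\]
By \eqref{hell} and \eqref{sigma}, $T_1\le C\ep\delta\,(1+\log(\delta/\ep))=o(\delta^2)$. This proves the upper bound.
\end{proof}

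\begin{proof}[Proof of Theorem \ref{thm:2D}a)]
The solution is global by Lemmas \ref{lem:bdd} and \ref{lem:low}. Let $M=8\pi$, so that $\overline\rho=2/\pi$. We claim that $\inf_tP>0$. Suppose not. Set $F_\infty=\lim_{t\to\infty} F$ and $E(t)=F(t)-F_\infty=\int_t^\infty\DD$. Integration by parts gives
\begin{equation}\label{P'}
2P'=\Gamma+\overline\rho P+\int\sqrt\rho\,\pa_t\phi .
\end{equation}
By Lemma \ref{lem:conc} with $\delta_j=P[\rho_j]$, there is $\eta>0$ such that $\Gamma\ge-P/\pi$ whenever $P\le\eta$. In this range,
\[
(P^2)'\ge P^2/\pi-\sqrt{8\pi\DD}\,P\ge-2\pi^2\DD .
\]
So $\min(P,\eta)^2-2\pi^2E$ is nondecreasing. Its limit is zero, because $\liminf_{t\to\infty} P=0$. Hence
\begin{equation}\label{PE}
P(t)^2\le2\pi^2E(t)\qquad\text{for large }t.
\end{equation}
For such $t$, \eqref{P'} gives $\int_t^{t+1}\max(\Gamma,0)\le\int_t^{t+1}(\Gamma+\overline\rho P)\le C\sqrt{E(t)}$. Thus there is a set $I_t\subset[t,t+1]$ of measure at least $9/10$ on which $P$ and $\Gamma$ are both at most $C\sqrt{E(t)}$.

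Apply Lemma \ref{lem:conc} at these times. Its lower bound gives $F_\infty\ge J_*$. Its upper bound and \eqref{energy} then give, uniformly for $s\in I_t$ as $t\to\infty$,
\[
E(s)\le\tfrac12\|\na W(s)\|_2^2+o(E(t))\le-\tfrac12E'(s)+o(E(t)).
\]
Since $E'\le0$ at all other times, $E(t+1)\le(e^{-9/5}+o(1))E(t)$. Therefore $E(t)\le Ce^{-3t/2}$. But Lemma \ref{lem:low} and \eqref{PE} give $E(t)\ge C^{-1}e^{-4t/\pi-C\sqrt t}$, and $4/\pi<3/2$. This contradiction proves the claim.

By Lemma \ref{lem:bdd}, the solution is bounded for every $M\le8\pi$. Parabolic regularity makes its orbit precompact in $C^2$. By \eqref{energy} and LaSalle's principle, every limit point satisfies
\[
\rho=\frac{Me^\phi}{\int e^\phi},\qquad-\Delta\phi=M\Big(\frac{e^\phi}{\int e^\phi}-\frac1{4\pi^2}\Big).
\]
On the square torus, for $0<M\le8\pi$, this equation has only constant solutions (Lin and Lucia \cite{LL}; see also \cite{GGHL}). So the only limit point is $(\overline\rho,0)$.
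\end{proof}

\subsection{Mass above $8\pi$}
Call a solution \emph{symmetric} if it is invariant under $(y,z)\mapsto(-z,y)$. By uniqueness, symmetry of the data is preserved.

\begin{lem}\label{lem:log}
Symmetric solutions with $M\le16\pi$ satisfy $F\ge-C\log(2+\DD)$, with $C$ absolute.
\end{lem}
\begin{proof}
Let $\mathcal Z=\{0,\pi\}^2$ and $d(Y)=\operatorname{dist}(Y,\mathcal Z)$.

\step{1}{A weighted $L^2$ bound} We claim that
\begin{equation}\label{wL2}
\|d\rho\|_2^2\le C(1+\DD).
\end{equation}
The points $Y_0$ and $-Y_0$ are at distance $2d(Y_0)$, so the four rotations of $Y_0$ are at mutual distance at least $d(Y_0)$. For $\beta<1/2$, the disc $B_{\beta d(Y_0)}(Y_0)$ therefore carries mass at most $4\pi$. By Weinstein \cite{We}, the best constant in $\|g\|_4^4\le\kappa_*\|g\|_2^2\|\na g\|_2^2$ on $\R^2$ is $\kappa_*=(1.86\ldots\times\pi)^{-1}<1/\pi$.

Take a radial nonincreasing $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\int\chi^2/\int\chi^4$ close to $1$. Put $\chi_{Y_0}(Y)=\chi\big((Y-Y_0)/\beta d(Y_0)\big)$. Since $d$ is $1$-Lipschitz,
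\[
\int\chi_{Y_0}^k(Y)\,dY_0=(1+O(\beta))\beta^2d(Y)^2\int\chi^k\quad(k=2,4),\qquad\int|\na\chi_{Y_0}(Y)|^2dY_0\le C .
\]
Apply Weinstein's inequality to $\chi_{Y_0}\sqrt\rho$ and integrate in $Y_0$. For small $\beta$ we obtain, with $X=\|d\na\sqrt\rho\|_2$,
\begin{equation}\label{wGN}
\|d\rho\|_2^2\le\gamma X^2+C,\qquad\gamma<4 .
\end{equation}
On the other hand, $\rho\na\phi=\na\rho+\rho v$, so
\begin{align*}
4X^2&=\int d^2\na\rho\cdot(\na\phi-v)=\int d^2\rho(\rho-\overline\rho-\pa_t\phi)-2\int d\na d\cdot(\na\rho+\rho v)-\int d^2\na\rho\cdot v\\
&\le\|d\rho\|_2^2+C(1+\sqrt\DD)\big(1+X+\|d\rho\|_2\big).
\end{align*}
Together with \eqref{wGN}, this proves \eqref{wL2}.

\step{2}{A Pohozaev estimate} Fix $a\in\mathcal Z$ and $s\le1/2$, and let $m_a(s)=\int_{B_s(a)}\rho$. Let $\xi(Y)=(Y-a)\zeta((Y-a)/s)$, where $\zeta\in C_c^\infty(B_2)$ equals $1$ on $B_1$. Then
\[
\int\rho\,\xi\cdot v=\int\rho\,\na\cdot\xi+\frac12\iint(\xi(Y)-\xi(Y'))\cdot\na G(Y-Y')\rho(Y)\rho(Y')+\int\rho\,\xi\cdot\na W .
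\]
The left side is $O(s\sqrt\DD)$. The kernel of the double integral is $-\frac1{2\pi}+O(s^2)$ on $B_s(a)\times B_s(a)$. Elsewhere it is bounded by $Cs/\max(|Y-a|,|Y'-a|)$.

By symmetry $W$ is even about $a$, so $\na W$ has mean zero on circles centered at $a$. Poincar\'e's inequality on these circles gives $\|\na W/d\|_{L^2(B_1(a))}\le\|\na^2W\|_2\le\sqrt\DD$. By \eqref{wL2}, the last integral is $O(s(1+\DD))$. Hence
\[
(m_a(s)-8\pi)_+\le\Big|2m_a(s)-\frac{m_a(s)^2}{4\pi}\Big|\le C\int_{|Y-a|\ge s}\frac{s\,\rho}{|Y-a|}\,dY+Cs(1+\DD).
\]
With $r=(2+\DD)^{-1}$, Fubini's theorem yields
\begin{equation}\label{excess}
\int_0^r(m_a(s)-8\pi)_+\frac{ds}s\le C .
\end{equation}

\step{3}{Conclusion} Let $s_a$ be the largest $s\le r$ with $m_a(s)\le8\pi$. Set $\rho_a=\rho\mathbf 1_{B_{s_a}(a)}$ and $\rho_*=\rho-\sum_{a\in\mathcal Z}\rho_a$. The four discs are well separated, and $J[\rho_a]\ge-C$ by \eqref{HLS}. Therefore
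\[
F\ge J[\rho]\ge-C-\int\rho_*\,G*\rho .
\]
Split the convolution at distance $rd(Y)/4$ and use \eqref{wL2} on the near part. This gives $G*\rho(Y)\le C\log\big(4/(rd(Y))\big)$. Finally,
\[
\int\rho_*\log_+\frac rd=\sum_{a\in\mathcal Z}\int_0^r(m_a(s)-8\pi)_+\frac{ds}s\le C
\]
by \eqref{excess}. Thus $F\ge-C-C\log(1/r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2D}b)]
First let $8\pi<M\le16\pi$. Take $\rho(0)$ to be $M$ times the heat kernel of $\T^2$ at time $\lambda^2$, and $\phi(0)=G*\rho(0)$. These data are symmetric, and
\[
F(0)=2M\Big(1-\frac M{8\pi}\Big)\log\frac1\lambda+O(1)\to-\infty\qquad\text{as }\lambda\to0 .
\]
Lemma \ref{lem:log} gives $-F'\ge e^{-F/C}-2$. For small $\lambda$ this inequality has no global solution, so $T_{\max}<\infty$.

For larger mass, let $\Lambda(y,z)=(y-z,y+z)$, which maps $\T^2$ to itself. If $(\rho,\phi)$ solves \eqref{2D}, then so does $\big(2\rho(2t,\Lambda Y),\phi(2t,\Lambda Y)\big)$, and its mass is twice as large. Iterating covers every $M>8\pi$.
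\end{proof}

\section{The Initial Layer Estimates}\label{sec:layer}
In this section we prove Proposition \ref{pro:layer}. Constants may depend on $R$, but not on $u$, $A$ or $\tau$.

We use two identities, here and in Section \ref{sec:ED}. If $\LL m=-\na\cdot\mathbf j$ and $p\ge2$ is even, then for any weight $\Phi$ and any function $h$,
\begin{align}
\frac d{dt}\int m^p\Phi&=-p(p-1)\int m^{p-2}\Phi\na m\cdot(\na m-\mathbf j)-p\int m^{p-1}\na\Phi\cdot(\na m-\mathbf j)+\int m^pD_t\Phi,\label{id1}\\
\int m^pD_t(h^2)&=-2p\int m^{p-1}h\na m\cdot\na h-2\int m^p|\na h|^2+2\int m^ph\LL h .\label{id2}
\end{align}

\step{1}{The passive part of the chemical} Write $c=g+h$ with $g=S(t)c_\ini$. Then $\LL h=n-\overline n$ and $h(0)=0$. Expand
\[
g=\sum_{k,\ell}e^{i(kx+\ell z)-(k^2+\ell^2)t}f_{k\ell}(t,y),\qquad\pa_tf_{k\ell}=\pa_y^2f_{k\ell}-iAku\,f_{k\ell}.
\]
We have $|f_{k\ell}|\le\alpha_{k\ell}:=\|f_{k\ell}(0)\|_\infty$, and $\alpha:=\sum(1+|k|+|\ell|)\alpha_{k\ell}\le C\|c_\ini\|_{H^3}$. Omitting the modes that vanish, Cauchy-Schwarz gives
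\[
|\na g|^2\le V(t,y):=\alpha^2+\alpha\sum_{k,\ell}\alpha_{k\ell}^{-1}|\pa_yf_{k\ell}|^2 .
\]
For fixed $A$, $V$ is bounded away from $t=0$, because $|\pa_yf_{k\ell}|^2\le C\alpha_{k\ell}^2(t^{-1}+A|k|\|u\|_\infty)$. Lemma \ref{lem:morrey} gives the estimate, uniform in the flow,
\begin{equation}\label{V}
\iint_{Q_r(t,y)}V\le Cr\,(r/\sqrt t)^\eta,\qquad r\le\sqrt t/2,\quad t\le2 .
\end{equation}

For $t\le1$ and $\sigma\in(7/8,1)$, define on the window $I=[\sigma t,t]$
\[
\theta(s,\cdot)=\int_s^te^{(s'-s)\pa_y^2}V(s',\cdot)\,ds',\qquad\text{so that}\quad\pa_s\theta+\pa_y^2\theta=-V .
\]
Let $r_i=2^{-i}\sqrt{(1-\sigma)t}$. Cover the strip $r_i^2/4\le s'-s\le r_i^2$ by cylinders of radius $r_i$. By \eqref{V} and the Gaussian decay of the kernel, this strip contributes at most $C(r_i/\sqrt t)^\eta$. Summing in $i$ gives $0\le\theta\le C(1-\sigma)^{\eta/2}$.

Let $K\ge5$ be an absolute constant, to be fixed in Step \# 2. Choose $\sigma$ so that $\theta\le1/(2K)$. Then $\Theta=\theta-K\theta^2/2$ satisfies
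\begin{equation}\label{Theta}
0\le\Theta\le\frac1{2K},\qquad|\pa_y\Theta|\le|\pa_y\theta|,\qquad\pa_s\Theta+\pa_y^2\Theta\le-\frac V2-K|\pa_y\theta|^2 .
\end{equation}

\step{2}{A weighted $L^{12}$ estimate} Assume the bootstrap hypothesis
\begin{equation}\label{hyp}
\|n(t)\|_{12}\le t^{-1/2},\qquad0<t\le T_\star,
\end{equation}
where $T_\star<\min(\tau,T_{\max})$. It holds for small $T_\star$. By \eqref{nash},
\begin{equation}\label{h}
\|h(t)\|_\infty\le C\int_0^t(t-s)^{-1/8}s^{-1/2}ds\le Ct^{3/8}.
\end{equation}
We take $\tau$ so small that $K|h|\le1$.

On a window $I\subset(0,T_\star]$, use \eqref{id1} and \eqref{id2} with $m=n$, $\mathbf j=n\na c$, $p=12$, and $\Phi=1+K(h^2+\Theta)\in[1,2]$. By \eqref{Theta}, the terms containing $\pa_yn\,\pa_y\Theta$ cancel. With $w=n^6$ and $Z=\int w^2\Phi$, we get
\begin{align*}
Z'\le{}&-3\|\na w\|_2^2+C_0\int w|\na w|\big(|\na c|+|\na h|\big)+C_0\int w^2|\na c|\big(|\na h|+K|\pa_y\theta|\big)\\
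&-\int w^2\Big(2K|\na h|^2+\frac K2V+K^2|\pa_y\theta|^2\Big)+2\int w^2(n+\overline n),
\end{align*}
where $C_0$ is absolute. Since $|\na c|^2\le2V+2|\na h|^2$, Young's inequality absorbs both $C_0$ terms once $K$ is large. By Gagliardo-Nirenberg,
\[
2\int w^2n\le C\|n\|_{12}\|w\|_2^{7/4}\|w\|_{H^1}^{1/4}\le\|\na w\|_2^2+C\big(1+\|n\|_{12}^{8/7}\big)\|w\|_2^2 .
\]
Using \eqref{hyp}, we arrive at
\begin{equation}\label{L12}
Z'(s)+\|\na w\|_2^2+\int n^{12}\big(V+|\na h|^2\big)\le\frac Cs\|w\|_2^2,\qquad s\in I.
\end{equation}
In particular,
\begin{equation}\label{diss}
\int_I\int n^{12}\big(V+|\na h|^2\big)\le Ct^{-6}.
\end{equation}

\step{3}{The mass of a tube} We claim that
\begin{equation}\label{tube}
\int_{\T\times B_{\sqrt T}(Y_0)}n(T)\le CT,\qquad 0<T\le T_\star,\quad Y_0\in\T^2 .
\end{equation}
Let $\psi(Y)$ be the periodization of $\exp\big(-\sqrt{1+|Y-Y_0|^2/T}\big)$. Then
\[
\psi\le C,\qquad\int\psi\le CT,\qquad|\na\psi|\le\frac\psi{\sqrt T},\qquad|\Delta\psi|\le\frac{C\psi}T .
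\]
Consider a window $I=[\sigma t,t]$ with $t\le T$. Test the equation for $h$ with $h\psi$. The shear term vanishes, and \eqref{hyp}, \eqref{h} give
\[
\int_I\int\psi|\na h|^2\le Ct^{3/4}T+Ct^{7/8}T^{11/12}\le Ct^{3/4}T .
\]
By H\"older's inequality and \eqref{diss},
\begin{equation}\label{nh}
\int_I\int n\psi|\na h|^2\le Ct^{-1/2}(t^{3/4}T)^{11/12}=Ct^{3/16}T^{11/12}\le CT .
\end{equation}

Put $\ep=\sqrt{t/T}$ and $\Psi=\psi(1+\ep\Theta)$, which does not depend on $x$. By \eqref{Theta},
\begin{align*}
\pa_s\Psi+\Delta\Psi&\le\psi\Big(-\frac\ep2V-(K-1)\ep|\pa_y\theta|^2+\frac CT\Big),\\
|\na c||\na\Psi|&\le\psi|\na c|\Big(\frac2{\sqrt T}+\ep|\pa_y\theta|\Big)\le\psi\Big(\frac\ep4\big(V+|\na h|^2\big)+\frac{16}{\ep T}+4\ep|\pa_y\theta|^2\Big).
\end{align*}
Since $K\ge5$ and $1/T\le1/(\ep T)=\ep/t$, it follows that
\[
\frac d{ds}\int n\Psi=\int n\big(\pa_s\Psi+\Delta\Psi+\na c\cdot\na\Psi\big)\le C\ep\int n\psi\Big(\frac1t+|\na h|^2\Big).
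\]
Gronwall's inequality and \eqref{nh} give
\[
\int n(t)\psi\le(1+C\ep)\Big(\int n(\sigma t)\psi+C\ep T\Big).
\]
Iterate this over $t=\sigma^jT$, $j\ge0$. The numbers $\ep=\sigma^{j/2}$ are summable, so $\int n(T)\psi\le C(\int n_\ini\psi+T)\le CT$. This proves \eqref{tube}.

\step{4}{Conclusion} Partition $\T^3$ into equal cubes $\mathcal Q$ of side $l\in[\beta\sqrt s/2,\beta\sqrt s]$, where $\beta<1$. The median of $n$ on $\mathcal Q$ is at most $2l^{-3}\int_{\mathcal Q}n$. Poincar\'e's inequality about the median gives
\[
\int_{\mathcal Q}w^2\le Cl^2\int_{\mathcal Q}|\na w|^2+Cl^{-33}\Big(\int_{\mathcal Q}n\Big)^{12}.
\]
By \eqref{tube}, $\int_{\mathcal Q}n(s)\le Cs$. Summing over the cubes and using conservation of mass,
\[
\|w\|_2^2\le C\beta^2s\|\na w\|_2^2+C_\beta s^{-11/2}.
\]
Given any $N$, we may choose $\beta$ so that \eqref{L12} becomes $Z'\le-NZ/s+C_Ns^{-13/2}$. Then $X(t)=t^{11/2}\|n(t)\|_{12}^{12}$ satisfies
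\[
X(t)\le2\sigma^{N-11/2}X(\sigma t)+C_N .
\]
Fix $N$ so that the coefficient is at most $1/2$. Since $X(t)\to0$ as $t\to0$, we obtain $X\le2C_N$, that is, $\|n(t)\|_{12}\le Ct^{-11/24}$.

For $\tau=\tau(R)$ small, this improves \eqref{hyp} by a factor of $2$. By continuity and \eqref{crit}, $T_{\max}>\tau$ and \eqref{hyp} holds on $(0,\tau]$. Covering $[\tau/2,\tau]$ by finitely many windows, \eqref{diss} bounds $\iint n^{12}|\na c|^2$. The $L^2$ energy estimate for $c$ bounds $\iint|\na c|^2$. Hence $n\na c$ is bounded in $L^2_{t,x,Y}$, and the energy estimate for $n$ bounds $\iint|\na n|^2$. Together with \eqref{h}, this proves \eqref{layer}.\qed

\section{Nonlinear Enhanced Dissipation of the Remainder}\label{sec:ED}
The next lemma is the only place where the absence of plateaus is used.

\begin{lem}\label{lem:res}
Let $u$ have no plateau, and let $\ep>0$. If $A$ is large enough, then for all $\lambda\in\R$ and all $f\in H^1(\T^3)$ with $\langle f\rangle=0$,
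\[
\|f\|_2\le\ep\big(\|f\|_{H^1}+\|(i\lambda+Au\pa_x)f\|_{H^{-1}}\big).
\]
\end{lem}
\begin{proof}
Otherwise there are $A_j\to\infty$, $\lambda_j$ and $f_j$ with $\|f_j\|_2=1$ for which both norms on the right are bounded. A subsequence converges in $L^2$ to some nonzero $f\in H^1$, and $(i\lambda_j/A_j+u\pa_x)f_j\to0$ in $H^{-1}$. Since $u\pa_xf_j$ is bounded in $L^2$, the numbers $\lambda_j/A_j$ are bounded. We may assume that they converge to some $\nu$.

The Fourier coefficients of $f$ in $(x,z)$ then satisfy $(\nu+ku(y))f_{k\ell}(y)=0$ almost everywhere. Some $f_{k\ell}$ with $k\ne0$ is a nonzero element of $H^1(\T)$. It is continuous, so it does not vanish on some interval. That interval is a plateau.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:avg}]
Let $\LL_j$ be the operator $\LL$ with $A=A_j$. Take $\zeta\in C_c^\infty(\tau/2,\tau)$, and let $f_j$ be $\zeta(n_j)_{\neq}$ or $\zeta(c_j)_{\neq}$. By \eqref{layer}, $f_j$ is bounded in $L^2(\R;H^1)$, and $(\pa_t+A_ju\pa_x)f_j$ is bounded in $L^2(\R;H^{-1})$. Take the Fourier transform in $t$ and apply Lemma \ref{lem:res}. By Plancherel's theorem, $f_j\to0$ in $L^2$.

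The averages $\langle n_j\rangle$ and $\langle c_j\rangle$ are bounded in $L^2_tH^1\cap H^1_tH^{-1}$, so they are precompact in $L^2$. Along a subsequence, $(n_j,c_j)$ therefore converges strongly in $L^2_{\mathrm{loc}}((\tau/2,\tau);L^2)$ to an $x$-independent pair $(\rho,\phi)$, and $\na c_j\rightharpoonup\na\phi$ weakly in $L^2$. Passing to the limit in the $x$-averaged equations shows that $(\rho,\phi)$ solves \eqref{2D}. Since $\rho\in L^\infty_tL^{12}$, the gradient $\na\phi$ is locally bounded, and parabolic regularity shows that $(\rho,\phi)$ is smooth.

After a further extraction, $(n_j,c_j)(t)\to(\rho,\phi)(t)$ in $L^2$ for almost every $t$. Choose two such times $t_0<t_1$. We have
\[
\LL_j(c_j-\phi)=(n_j-\overline{n_j})-(\rho-\overline\rho).
\]
The right side is bounded in $L^\infty_tL^2$, so it tends to zero in $L^5(t_0,t_1;L^2)$. Duhamel's formula and \eqref{nash} with $q=2$ give $\|c_j(t_1)-\phi(t_1)\|_\infty\to0$.
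\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:stab}]
In case b), take $(\rho,\phi)=(\overline n,0)$. Let $B\ge1$ bound $\rho$ and $|\na\phi|$, with $B=1$ in case b). In this proof put $m=n-\rho$ and $h=c-\phi$. Then
\[
\LL m=-\na\cdot\big(m\na\phi+(\rho+m)\na h\big),\qquad\LL h=m-\overline m,\qquad\overline h=0 .
\]
Define $\mathcal N=\int m^2(1+Kh^2)+\kappa\int h^2$, where $\kappa\ge1$. Suppose that
\begin{equation}\label{small}
\|m\|_2\le1,\qquad\|h\|_\infty\le b,\qquad\text{where }KBb\le1 .
\end{equation}
Use \eqref{id1} and \eqref{id2} with $p=2$, the energy identity for $h$, and $\|m\|_3^3\le C\|m\|_2\|m\|_{H^1}^2$. With absolute constants $C$, we get
\begin{align*}
\mathcal N'\le{}&-2\|\na m\|_2^2-2\kappa\|\na h\|_2^2+2\int\rho\na m\cdot\na h+2\kappa\int mh-(2K-C)\int m^2|\na h|^2\\
&+C\int|m||\na m|\big(|\na h|+|\na\phi|\big)+C\|\na\phi\|_\infty^2\|m\|_2^2+CKBb\big(\|m\|_{H^1}^2+\|\na h\|_2^2\big).
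\end{align*}
Choose $K$ large and absolute, and then $b=b(B)$ small. Young's inequality gives
\[
\mathcal N'\le-2\|\na m\|_2^2-2\kappa\|\na h\|_2^2+2\int\rho\na m\cdot\na h+2\kappa\int mh+\frac{\|m\|_{H^1}^2+\|\na h\|_2^2}{10}+C\|\na\phi\|_\infty^2\|m\|_2^2 .
\]
In case a), take $\kappa=1+B^2$. Then $\mathcal N'\le C(B)\mathcal N$. In case b), take $\kappa=1$. Now $\overline m=0$, the Poincar\'e constant is $1$, and $1-\overline n>1/3$. Hence
\[
\mathcal N'\le-\Big(1-\overline n-\frac15\Big)\big(\|\na m\|_2^2+\|\na h\|_2^2\big)\le-\frac{\mathcal N}{20}.
\]
Finally, \eqref{nash} gives
\[
\|h(t)\|_\infty\le\|h(0)\|_\infty+C\sup_{[0,t]}\|m\|_2\quad(t\le1),\qquad\|h(t)\|_\infty\le C\sup_{[t-1,t]}\sqrt{\mathcal N}\quad(t\ge1).
\]
If the initial difference is small enough, these bounds improve \eqref{small}, on $[0,T]$ in case a) and for all time in case b). Both statements follow by continuity and \eqref{crit}.
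\end{proof}

\appendix
\section{Two Technical Lemmas}
The constants in the first lemma do not depend on the potential. Its proof uses both that the potential is stationary and that there is only one space variable.

\begin{lem}\label{lem:morrey}
There are absolute constants $\eta\in(0,1)$ and $C$ with the following property. Let $q\in L^\infty(\R)$ be real, and let $\pa_tf=\pa_y^2f-iq(y)f$ on $(0,\infty)\times\R$, with $|f|\le1$. Then
\[
\iint_{Q_r(t_0,y_0)}|\pa_yf|^2\le Cr\,(r/\sqrt{t_0})^\eta,\qquad0<r\le\sqrt{t_0}/2 .
\]
\end{lem}
\begin{proof}
Center all cylinders at $(t_0,y_0)$. The identity $(\pa_t-\pa_y^2)|f|^2=-2|\pa_yf|^2$ gives
\begin{equation}\label{cacc}
\iint_{Q_r}|\pa_yf|^2\le Cr\sup_{Q_{2r}}|f|^2 .
\end{equation}

\step{1}{A dichotomy} Work in rescaled coordinates centered at the origin. We claim that there is an absolute $\delta>0$ such that, if $|f|\le1$ on $Q_4$, then either $|f|^2\le1-\delta$ on $Q_1$, or
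\begin{equation}\label{alt}
\iint_{Q_r}|\pa_yf|^2\le Cr^{3/2}\qquad\text{for all }r\le1 .
\end{equation}
Suppose $1-|f|^2<\delta$ at some point of $Q_1$. The function $1-|f|^2$ is nonnegative and solves the heat equation with source $2|\pa_yf|^2$. Represent its value at that point with the Dirichlet heat kernel of $(-4,4)$. With $I=(-2,2)$, the lower bound for this kernel gives
\[
\int_{-3}^{-2}\!\int_I\big(1-|f|^2+|\pa_yf|^2\big)\le C\delta .
\]
Fix $0\le\zeta\in C_c^\infty(-3,-2)$ with integral $1$. Let $f^*$ denote the complex conjugate of $f$, and set
\[
\Lambda(y,y')=\int\zeta(t)f(t,y)f^*(t,y')\,dt .
\]
The oscillation of $f(t)$ on $I$ is at most $2\|\pa_yf(t)\|_{L^2(I)}$. Hence $|\Lambda-1|\le C\sqrt\delta\le1/2$ on $I^2$ for small $\delta$, and $\|\na\Lambda\|_{L^2(I^2)}\le C$. Because $q$ does not depend on time,
\[
i\big(q(y)-q(y')\big)\Lambda=(\pa_y^2+\pa_{y'}^2)\Lambda+\int\zeta'(t)f(t,y)f^*(t,y')\,dt .
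\]
Test this with $\chi(y)\chi_0(y')/\Lambda$, where $\chi\in H_0^1(I)$ and $\chi_0\in C_c^\infty(I)$ is a fixed real function with integral $1$. With $\lambda=\int q\chi_0$, we obtain
\[
\Big|\int_I(q-\lambda)\chi\Big|\le C\|\chi'\|_2 .
\]
Taking $\chi=|g|^2$ gives $|\int(q-\lambda)|g|^2|\le C\|g'\|_2^2$ for $g\in H_0^1(I)$. So the Dirichlet operator $H=-\pa_y^2+i(q-\lambda)$ on $I$ has numerical range in a fixed sector of half-angle less than $\pi/2$. Consequently $\|He^{-tH}\|\le C/t$, and
\[
\|\pa_ye^{-tH}g\|_2^2=\operatorname{Re}\,(He^{-tH}g,e^{-tH}g)\le Ct^{-1}\|g\|_2^2 .
\]
Multiply $e^{i\lambda t}f$ by a cutoff supported in $Q_{3/2}$ and equal to $1$ on $Q_1$. The product solves $(\pa_t+H)g=g_1$, with $\|g_1\|_{L^2_{t,y}}\le C$ by \eqref{cacc}. Duhamel's formula and Young's inequality give $\|\pa_yf\|_{L^8_tL^2_y(Q_1)}\le C$. H\"older's inequality in time yields \eqref{alt}.

\step{2}{Iteration} Let $R_j=4^{-j}\sqrt{t_0}$. Let $j\le\infty$ be maximal such that $|f|^2\le(1-\delta)^i$ on $Q_{R_i}$ for all $i\le j$. If $r>R_{j+1}$, choose $i\le j$ with $R_{i+1}<2r\le R_i$. Then \eqref{cacc} bounds the integral by $Cr(1-\delta)^i$. If $r\le R_{j+1}$, the second alternative holds for $(1-\delta)^{-j/2}f$ on $Q_{R_j}$, and it gives the bound $C(1-\delta)^jr(r/R_j)^{1/2}$. The lemma follows for any $\eta\le1/2$ with $4^{-\eta}\ge1-\delta$.
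\end{proof}

The second lemma is a stability estimate for \eqref{GN}. It uses Bakry's lifting to $\R^4$, as in \cite{CF}, and the theorem of Bianchi and Egnell \cite{BE}: for $\Phi\in\dot H^1(\R^4)$,
\begin{equation}\label{BE}
\|\na\Phi\|_2^2-\frac{8\pi}{\sqrt6}\|\Phi\|_4^2\ge C^{-1}\inf_{\mathcal B}\|\na(\Phi-\mathcal B)\|_2^2 .
\end{equation}
The infimum is over the functions $\mathcal B(X)=b(\lambda^2+|X-X_0|^2)^{-1}$, with $b\in\R$, $\lambda>0$ and $X_0\in\R^4$.

\begin{lem}\label{lem:GN}
Let $g\ge0$ be Lipschitz and compactly supported in $\R^2$, with
\[
\int g^4=8\pi-\mu,\qquad\int g^6=\frac1\ep,\qquad\int g^4\int|\na g|^2=\frac{\pi(1+\dd)}\ep .
\]
If $\dd+|\mu|$ is below an absolute constant, there is $U=U_{\lambda,a}$ with $C^{-1}\ep\le\lambda\le C\ep$ such that
\[
\|g^2-\sqrt U\|_2^2\le C(\dd+\mu^2),\qquad\int_{\{g^4>2U\}}g^6\le C\dd^2/\ep .
\]
\end{lem}
\begin{proof}
Replacing $g$ by $\ep^{1/2}g(\ep\,\cdot)$, we may assume $\ep=1$. Then $\beta=2\int|\na g|^2/\int g^4$ is close to $1/(32\pi)$. For $\xi\in\R^2$ put $\Phi(Y,\xi)=g^2/(1+\beta g^2|\xi|^2)$. Direct integration gives
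\[
\int|\na_\xi\Phi|^2d\xi=\frac{2\pi}3g^4,\qquad\int|\na_Y\Phi|^2d\xi=\frac{4\pi}{3\beta}|\na g|^2,\qquad\int\Phi^4d\xi=\frac\pi{3\beta}g^6 .
\]
The left side of \eqref{BE} therefore equals $\frac{4\pi}3(8\pi-\mu)\big(1-(1+\dd)^{-1/2}\big)\le C\dd$. By \eqref{BE} and Sobolev's inequality, some $\mathcal B$ satisfies
\[
\|\na(\Phi-\mathcal B)\|_2^2+\|\Phi-\mathcal B\|_4^2\le C\dd .
\]
Let $a$ be the $Y$-component of its center, $U=U_{\lambda,a}$, and $t=|b|/(\sqrt8\lambda)$. Then
\[
\int|\na_\xi\mathcal B|^2d\xi=\frac{2\pi}3t^2U,\qquad\int\mathcal B^4d\xi=\frac\pi3\sqrt8\,\lambda t^4U^{3/2}.
\]
Put $t'=t(\sqrt8\beta\lambda)^{1/4}$. The reverse triangle inequality in $L^2_\xi$ and in $L^4_\xi$ yields
\begin{equation}\label{two}
\|g^2-t\sqrt U\|_2^2\le C\dd,\qquad\|g^{3/2}-t'U^{3/8}\|_4^2\le C\dd .
\end{equation}
Comparing norms in the first bound gives $|t-1|\le C(\sqrt\dd+|\mu|)$. This proves the first estimate.

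On $B_\lambda(a)$, $U$ is comparable to a constant, and the norms $\|\sqrt U\|_{L^2}$ and $\|t'U^{3/8}\|_{L^4}$ over this disc are comparable to $1$. By \eqref{two} and Chebyshev's inequality, there is a point of the disc where both $g^2/\sqrt U$ and $g^{3/2}/(t'U^{3/8})$ are close to $1$. Hence $t'$ is close to $1$, and $\lambda$ is comparable to $1$. On $\{g^4>2U\}$ we then have $g^{3/2}\le C(g^{3/2}-t'U^{3/8})$, and the second estimate follows from \eqref{two}.
\end{proof}

\end{document}
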